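\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hK}{\hat{\mathbb{K}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tower}{\mathcal{T}}
\newcommand{\filtration}{\mathcal{F}}

\title{A Short Proof of the Conversion Theorem for Simplicial Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a simplicial tower, consecutive complexes are related by simplicial maps that may identify vertices.
Kerber and Schreiber (SoCG 2017) proved that a streaming algorithm can turn a tower into a slightly
larger filtration without changing the barcode. We give a short proof of their theorem, with the same
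bounds on size, time and space. We weigh each vertex by the number of vertices merged into it, and
we cone the lighter vertex of a contraction onto the heavier one. The size bound then follows by
doubling, and the equality of barcodes follows from one chain of contiguous maps.
We also recover their bounds for computing the barcode of a tower in small space.
\end{abstract}

\section{Introduction}

\paragraph{Motivation and problem statement.}
Most algorithms for persistent homology expect a \emph{filtration}, in which simplices are only ever added.
Several approximation schemes keep their complexes small by also contracting vertices,
and therefore produce a \emph{tower}. One would like to replace such a tower by a small filtration
with the same barcode, and to do so while storing little more than the current complex.

The Conversion Theorem of Kerber and Schreiber~\cite{ks} achieves this. A tower of dimension $\Delta$
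that includes $n$ simplices, $n_0$ of them vertices, is converted into a filtration of size
$O(\Delta n\log n_0)$. Their proof has three parts. The barcodes are compared through an explicit sequence
of elementary collapses. The size is bounded by decomposing a forest of contractions into layers of
ascending paths. The time bound rests on traversing two stars simultaneously.
Our aim is to prove the same theorem with less machinery.

\paragraph{Results.}
We prove the Conversion Theorem in full, with one lemma and three short propositions in place of the eight lemmas
and three propositions of~\cite{ks}. Everything is derived from the maps $r_i$ that send a vertex to
its representative at time $i$.
\begin{itemize}
\item The maps $r_0=\id,r_1,\ldots,r_j$ deform the $j$-th complex of the filtration onto the $j$-th complex of
the tower, and they commute with the tower maps exactly. No collapses are needed.
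\item We choose representatives by counting merged \emph{vertices}, where~\cite{ks} counts incident \emph{simplices}.
Stars can overlap and shrink, but these weights simply add up. Hence a vertex changes its representative
at most $\log_2 n_0$ times, and the size bound is a direct count. No forest is needed.
\item The algorithm reads only the star that it is about to delete, so the deletion pays for the work.
\end{itemize}
The only result that the proof takes from elsewhere is that contiguous maps agree on homology.

We add three brief complements, none of which is used in that proof. The argument also applies to the very filtration
built in~\cite{ks}. The size bound is tight for this type of coning in every dimension, a question left open there
for non-constant $\Delta$. Finally, the second theorem of~\cite{ks}, on computing the barcode in small space,
follows by running a standard algorithm on the output of the conversion.

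\paragraph{Related work.}
Simulating a contraction by a cone is due to Dey, Fan and Wang~\cite{dfw}, who also used contiguity to
analyze a single contraction. Kerber and Schreiber~\cite{ks} obtained a small filtration by coning only simplices
of the current complex and by choosing the direction of each cone. We keep their construction and change only
the rule for that choice. They remark that their rule resembles union by weight. We use union by weight
itself, with its textbook doubling argument~\cite[\S21.2]{clrs}. We know of no proof of the size bound other than theirs.

Retractions that are contiguous to the identity appear in Sheehy's work on sparse Rips filtrations~\cite{sheehy},
and chains of contiguous maps underlie the strong homotopy theory of Barmak and Minian~\cite{bm}.
A recent preprint on Rips sparsification~\cite{traces} also follows the successive images of a simplex
under vertex merges, and uses them to build acyclic carriers.
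The barcode of a tower can be computed without any conversion, by annotations~\cite{dfw}
or by presentations of chain modules~\cite{drs}.

\paragraph{Outline.}
Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:conversion} proves the Conversion Theorem
and discusses its tightness. Section~\ref{sec:streaming} treats the computation of the barcode.

\section{Background}\label{sec:background}

\paragraph{Simplicial complexes and maps.}
A \emph{simplex} is a non-empty finite set of vertices, and its \emph{faces} are its non-empty subsets.
A \emph{complex} $\K$ is a finite set of simplices that contains the faces of its members, and $|\K|$ is
the number of its simplices. The \emph{star} $\St(u,\K)$ consists of the simplices of $\K$ that contain the vertex $u$.
A map $f$ on vertices is a \emph{simplicial map} $\K\to\LL$ if $f(\sigma)\in\LL$ for all $\sigma\in\K$.
An \emph{elementary inclusion} adds one new simplex to a complex. An \emph{elementary contraction} is a
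map $f:\K\to f(\K)$ that sends one vertex $u$ to another vertex $v$ and fixes the rest.
Exchanging the roles of $u$ and $v$ changes only the name of the merged vertex.

\paragraph{Towers and barcodes.}
A \emph{tower} is a sequence of simplicial maps $\phi_i:\K_i\to\K_{i+1}$, $0\le i<m$. It is a \emph{filtration}
if all of them are inclusions. Its \emph{dimension} is $\max_i\dim\K_i$, and its \emph{width} is $\max_i|\K_i|$.
Homology over a fixed field turns a tower into a sequence of vector spaces and linear maps, its
\emph{persistence module}. The \emph{barcode} lists the interval summands of this module,
and depends only on its isomorphism class.

\paragraph{Contiguity.}
Simplicial maps $f,g:\K\to\LL$ are \emph{contiguous} if $f(\sigma)\cup g(\sigma)\in\LL$ for all $\sigma\in\K$.
Contiguous maps induce the same map on homology~\cite[Theorem~12.5]{munkres}.

\paragraph{Streams and dictionaries.}
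We use the model of~\cite{ks}. The input lists the elementary maps one at a time, an inclusion by the
vertex identifiers of its simplex and a contraction by two identifiers. Identifiers and counters take constant space.
A \emph{dictionary} uses linear space and supports insertion, deletion and search. We write $C_\omega$ for the cost of
one operation on at most $\omega$ items, where keys are sorted lists of $O(\Delta)$ identifiers.
An operation has to read its key, so $C_\omega=\Omega(\Delta)$, and balanced trees give $C_\omega=O(\Delta\log\omega)$.
In asymptotic bounds, $\Delta$ and logarithms are taken to be at least $1$.

\section{From towers to filtrations}\label{sec:conversion}

\begin{theorem}[Conversion Theorem~\cite{ks}]\label{thm:conversion}
Consider a tower
$\tower:\ \emptyset=\K_0\xrightarrow{\phi_0}\K_1\xrightarrow{\phi_1}\cdots\xrightarrow{\phi_{m-1}}\K_m$
of elementary inclusions and contractions, of dimension $\Delta$ and width $\omega$. Suppose that it has $n$ inclusions,
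of which $n_0\ge1$ add a vertex. Then some filtration
$\filtration:\ \hK_0\subseteq\hK_1\subseteq\cdots\subseteq\hK_m$ has the same barcode as $\tower$ and satisfies
\[
|\hK_m|\le n+2(\Delta+1)\,n\log_2 n_0=O(\Delta\cdot n\log n_0).
\]
A streaming algorithm computes $\filtration$ from $\tower$ in $O(\Delta\cdot|\hK_m|\cdot C_\omega)$ time and
$O(\Delta\cdot\omega)$ space.
\end{theorem}

We construct $\filtration$ in Section~\ref{ssec:coning}. The claims about its barcode, its size and its
computation are proved in Sections~\ref{ssec:equivalence}, \ref{ssec:size} and~\ref{ssec:algorithm}.

\subsection{Coning by weight}\label{ssec:coning}

\paragraph{Names and weights.}
We rename the vertices while reading the tower. An included vertex receives a name that has never been used, and
\emph{weight} $1$. In a contraction, call the two vertices $u$ and $v$ so that the weight of $u$ is at most that of $v$.
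The merged vertex receives the name $v$ and the sum of the two weights, and the name $u$ is \emph{retired}.
Renaming yields an isomorphic tower, which we again call $\tower$.

Let $V$ be the set of all $n_0$ names. We regard each $\phi_i$ as a map $V\to V$. For an inclusion it is the identity,
and for a contraction it sends $u$ to $v$ and fixes all other names. Put
\[
r_0=\id,\qquad r_{i+1}=\phi_i\circ r_i .
\]
Once $x$ has been included, $r_i(x)$ is the vertex of $\K_i$ that represents $x$. The weight of a vertex $y$ of $\K_i$
is $|r_i^{-1}(y)|$. Since a retired name never returns,
\begin{equation}\label{eq:fix}
r_i\text{ fixes every vertex of }\K_j\text{ whenever }i\le j.
\end{equation}

\paragraph{The filtration.}
Set $\hK_0=\emptyset$, and in \emph{step} $i$ set
\begin{equation}\label{eq:def}
\hK_{i+1}=\hK_i\ \cup\ \K_{i+1}\ \cup\ \{\sigma\cup\phi_i(\sigma)\mid\sigma\in\K_i\}.
\end{equation}
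In particular, $\K_i\subseteq\hK_i$ for all $i$. In an inclusion step, only the included simplex can be new.
In a contraction step, we have $\phi_i(\sigma)\subseteq\sigma$ unless $\sigma$ contains $u$ but not $v$.
So the only simplices that can be new are the \emph{candidates}
\begin{equation}\label{eq:cand}
\sigma\cup\{v\}\quad\text{and}\quad(\sigma\setminus\{u\})\cup\{v\},
\qquad\text{for }\sigma\in\St(u,\K_i)\text{ with }v\notin\sigma .
\end{equation}
A face of a candidate lies in $\K_i$ if it avoids $v$, lies in $\K_{i+1}$ if it avoids $u$, and is itself a candidate
if it contains both. Hence every $\hK_i$ is a complex.

\subsection{Topological equivalence}\label{ssec:equivalence}

Under $r_0,r_1,\ldots$, a simplex of the filtration stays in place until the step that adds it, and from then on
it travels along the tower. This is the content of our only lemma.

\begin{lemma}\label{lem:travel}
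If $\tau\in\hK_j$, then $r_j(\tau)\in\K_j$, and $r_i(\tau)\cup r_{i+1}(\tau)\in\hK_j$ for all $i<j$.
\end{lemma}

\begin{proof}
Let $s<j$ be the step that adds $\tau$. Either $\tau\in\K_{s+1}$, or $\tau=\sigma\cup\phi_s(\sigma)$ with $\sigma\in\K_s$.
Accordingly, $\phi_s(\tau)$ equals $\tau$ or $\phi_s(\sigma)$. In both cases it is a face of $\tau$ that lies in $\K_{s+1}$.
By~\eqref{eq:fix}, we have $r_i(\tau)=\tau$ for $i\le s$. Thus $r_{s+1}(\tau)=\phi_s(\tau)\in\K_{s+1}$, and applying
the tower maps gives $r_i(\tau)\in\K_i$ for all $i>s$, including $i=j$.

For $i\le s$, the union $r_i(\tau)\cup r_{i+1}(\tau)$ is $\tau$ itself. For $s<i<j$, it is $\rho\cup\phi_i(\rho)$ with
$\rho=r_i(\tau)\in\K_i$, and so it lies in $\hK_{i+1}\subseteq\hK_j$ by~\eqref{eq:def}.
\end{proof}

\begin{proposition}\label{prop:barcode}
The persistence modules of $\filtration$ and $\tower$ are isomorphic.
\end{proposition}

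\begin{proof}
By Lemma~\ref{lem:travel}, $r_j$ is a simplicial map $\hK_j\to\K_j$. Let $\iota:\K_j\to\hK_j$ be the inclusion.
Then $r_j\circ\iota=\id$ by~\eqref{eq:fix}. The lemma also shows that $r_0,\ldots,r_j$ are simplicial maps
$\hK_j\to\hK_j$, each contiguous to the next. The first of them is the identity and the last is $\iota\circ r_j$.
Therefore $r_j:\hK_j\to\K_j$ induces an isomorphism on homology. Finally, every square
\[
\begin{CD}
\hK_j @>\subseteq>> \hK_{j+1}\\
@V{r_j}VV @VV{r_{j+1}}V\\
\K_j @>\phi_j>> \K_{j+1}
\end{CD}
\]
commutes, by the definition of $r_{j+1}$.
\end{proof}

\subsection{Size analysis}\label{ssec:size}

Let $S$ be the sum of $|\St(u,\K_i)|$ over all contractions $\phi_i$, where $u$ is the name that $\phi_i$ retires.

\begin{proposition}\label{prop:size}
We have $|\hK_m|\le n+2S$ and $S\le(\Delta+1)\,n\log_2n_0$.
\end{proposition}

\begin{proof}
The first inequality is immediate from~\eqref{eq:cand}. For the second, say that $x\in V$ \emph{moves} in step $i$ if
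$\phi_i$ retires $r_i(x)$. The weight of the representative of $x$ starts at $1$, never decreases, and never exceeds $n_0$.
It at least doubles whenever $x$ moves. So $x$ moves at most $\log_2n_0$ times.

Every simplex of $\K_i$ has the form $r_i(\sigma)$ for one of the $n$ included simplices $\sigma$.
Indeed, this holds by~\eqref{eq:fix} when a simplex is included, and it remains true because contractions are onto.
If $r_i(\sigma)$ contains the name retired in step $i$, then a vertex of $\sigma$ moves in that step.
Hence $S$ is at most the number of triples $(\sigma,x,i)$ in which $\sigma$ is an included simplex and
$x\in\sigma$ moves in step $i$. There are at most $n\cdot(\Delta+1)\cdot\log_2n_0$ such triples.
\end{proof}

\subsection{Algorithm}\label{ssec:algorithm}

\paragraph{Data structure.}
We store the simplices of $\K_i$ in a dictionary. Each vertex has a record with its name, its weight
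and a doubly linked list of its star. Each simplex points to the records of its vertices and to its own entries in their lists.
A second dictionary maps the input identifiers of the current vertices to their records, and a counter supplies new names.
All this takes $O(\Delta\omega)$ space. To translate, search, insert or delete a simplex, we need $O(\Delta)$ dictionary and
pointer operations and at most one sort of its vertices, so $O(\Delta C_\omega)$ time suffices.

\paragraph{The conversion algorithm.}
For an inclusion, we insert and output the simplex, after creating a record if it is a vertex.
For a contraction, we find $u$ and $v$ by comparing two weights, and proceed as follows.
\begin{enumerate}
\item Form the candidates~\eqref{eq:cand} from the list of $u$. Output those that are not in the dictionary,
bucket-sorted by dimension so that faces precede cofaces.
\item Delete the star of $u$. Then insert the simplices just output that do not contain $u$.
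\item Add the weight of $u$ to that of $v$. Let the input identifier of the merged vertex refer to the record of $v$,
and discard the other identifier and the record of $u$.
\end{enumerate}

\begin{proposition}\label{prop:algorithm}
In step $i$, the algorithm outputs each simplex of $\hK_{i+1}\setminus\hK_i$ once, and nothing else.
It takes $O(\Delta\cdot|\hK_m|\cdot C_\omega)$ time and $O(\Delta\cdot\omega)$ space.
\end{proposition}

\begin{proof}
After a contraction, $\K_{i+1}$ consists of $\K_i\setminus\St(u,\K_i)$ and the candidates that avoid $u$.
So the stored complex is updated correctly. Let $\tau$ be a candidate or the included simplex of step $i$.
Then $r_i(\tau)=\tau$ by~\eqref{eq:fix}, and Lemma~\ref{lem:travel} shows that $\tau\in\hK_i$ if and only if $\tau\in\K_i$.
The candidates are pairwise distinct, so the output is correct.

The dictionary always holds a subset of $\K_i$ or of $\K_{i+1}$, and there are at most $2\omega$ candidates.
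This gives the space bound. An inclusion takes $O(\Delta C_\omega)$ time, and a contraction takes
$O(\Delta C_\omega\,|\St(u,\K_i)|)$ time, for a total of $O(\Delta C_\omega(n+S))$.
Every inclusion enlarges the filtration, so $n\le|\hK_m|$. A simplex of $\St(u,\K_i)$ contains a retired name and thus
lies in no later complex of the tower. The stars counted by $S$ are therefore disjoint subsets of $\hK_m$,
and $S\le|\hK_m|$.
\end{proof}

Propositions~\ref{prop:barcode}, \ref{prop:size} and~\ref{prop:algorithm} together prove Theorem~\ref{thm:conversion}.

\subsection{Other rules and tightness}\label{ssec:tightness}

The weights were used only for the upper bound on $S$. Everything else holds for any rule that decides which of the two
names is retired. The filtration of~\cite{ks} is~\eqref{eq:def} for the rule that retires the vertex with the smaller star.
(They compare closed stars, which have $2|\St(u,\K_i)|-1$ simplices, so the choice is the same.)
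Up to renaming, $\K_i$ does not depend on the rule. Hence each term of $S$ under their rule is at most the
corresponding term under ours, and Theorem~\ref{thm:conversion} holds for their filtration as well.
Our algorithm computes it if we store the lengths of the lists and compare them in place of the weights.

No rule does asymptotically better in the worst case. The following example extends the one-dimensional example
of~\cite{ks} to all dimensions.

\begin{proposition}\label{prop:tight}
Let $\Delta\ge1$, and let $p\ge\Delta+1$ be a power of two. There is a tower of dimension $\Delta$ with $n_0=(\Delta+1)p$
for which every rule gives $|\hK_m|\ge\frac1{16}\Delta\,n\log_2n_0$.
\end{proposition}

\begin{proof}
Include $p$ disjoint $\Delta$-simplices with their faces, so that $n<2^{\Delta+1}p$, and color the vertices of each by
$0,\ldots,\Delta$. For each color $c=1,\ldots,\Delta$ in turn, perform $\log_2p$ rounds. In a round, pair up the remaining
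vertices of color $c$ and contract every pair. The complex always has $p$ simplices of dimension $\Delta$, each with its own
vertex of color $0$. At the start of a round, all vertices of color $c$ lie in equally many of them.
So exactly $p/2$ of these simplices contain a vertex retired in the round, and each has $2^{\Delta-1}$ faces that contain both
this vertex and its vertex of color $0$. Therefore
\[
|\hK_m|\ \ge\ S\ \ge\ \Delta\cdot\log_2p\cdot\frac p2\cdot2^{\Delta-1}\ \ge\ \frac18\Delta\,n\log_2p,
\]
and the claim follows from $n_0\le p^2$.
\end{proof}

\section{Persistence by streaming}\label{sec:streaming}

Kerber and Schreiber prove their second theorem by modifying matrix reduction. We instead follow a suggestion
from their conclusion and maintain cocycles, much as the annotation algorithm~\cite{dfw} does.
Field elements take constant space, and field operations take constant time.

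\begin{theorem}[\cite{ks}]\label{thm:streaming}
The barcode of a tower as in Theorem~\ref{thm:conversion} can be computed by a streaming algorithm in
$O(\omega^2\cdot\Delta\cdot n\log n_0)$ time and $O(\omega^2)$ space.
\end{theorem}

\paragraph{Algorithmic description.}
We use the algorithm of de Silva, Morozov and Vejdemo-Johansson~\cite{dmv}, which computes the barcode of a
filtration given one simplex at a time. It keeps a list of cocycles whose classes form a basis of the cohomology
of the current complex. When a simplex $\tau$ arrives, it computes $c_\alpha=\alpha(\partial\tau)$ for each $\alpha$ in
the list (zero if the degrees do not match), and sets $\alpha(\tau)=0$. If all $c_\alpha$ vanish, it appends the indicator
cochain of $\tau$. Otherwise, let $\beta$ be the youngest cocycle with $c_\beta\neq0$. The algorithm reports a bar from the
creation of $\beta$ to the arrival of $\tau$, replaces every other $\alpha$ by $\alpha-(c_\alpha/c_\beta)\beta$, and removes $\beta$.
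The cocycles left at the end give the bars that never die.

We feed it the output of Section~\ref{ssec:algorithm}. Simplices added in step $i$ get the time stamp $i+1$, and bars of length zero
are ignored. The cocycles are stored in a table with a row for each cocycle and a column for each simplex.
At the end of step $i$, we discard the columns of all simplices outside $\K_{i+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:streaming}]
By Sections~\ref{ssec:coning} and~\ref{ssec:algorithm}, the simplices of $\K_{i+1}$ and the faces of the simplices added
in step $i$ all lie in $\K_i\cup(\hK_{i+1}\setminus\hK_i)$. So, by induction, the table has columns for exactly
$\K_i$ when step $i$ begins, and the columns needed to compute the numbers $c_\alpha$ are always present.
Given these numbers, each column is updated independently of the others. Discarding columns therefore does not
affect the reported bars, which form the barcode of $\tower$ by Proposition~\ref{prop:barcode}.

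When step $i$ begins, there are $|\K_i|\le\omega$ columns. The number of rows is the total Betti number of $\hK_i$,
which equals that of $\K_i$ and is also at most $\omega$. The step adds at most $2\omega$ simplices, and each brings one
column and at most one row. So the table never exceeds $3\omega\times3\omega$. Each of the $|\hK_m|$ updates
takes $O(\omega^2)$ time, and so does the clean-up after each of the $m\le2n$ steps.
Since $2^{\Delta+1}-1\le\omega$, we have $\Delta C_\omega=O(\log^3\omega)$ with balanced trees.
The costs of the conversion and of locating columns are thus absorbed, and Proposition~\ref{prop:size} gives the time bound.
\end{proof}

\section{Conclusion}

The Conversion Theorem comes down to two facts about the representative maps $r_i$: consecutive maps are contiguous on
the filtration, and each vertex changes its image only logarithmically often. Proposition~\ref{prop:tight} shows that the resulting
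count is sharp up to a constant factor for the filtration~\eqref{eq:def}, whichever names are retired.
It does not rule out a different construction that yields a smaller filtration in comparable time and space.

\begin{thebibliography}{10}

\bibitem{bm}
J.~A. Barmak and E.~G. Minian.
Strong homotopy types, nerves and collapses.
\emph{Discrete \& Computational Geometry} 47 (2012), 301--328.

\bibitem{traces}
Combinatorial sparsification of Vietoris--Rips filtrations.
Preprint, arXiv:2612.27430, 2026.

\bibitem{clrs}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest and C.~Stein.
\emph{Introduction to Algorithms}, third edition. MIT Press, 2009.

\bibitem{dmv}
V.~de~Silva, D.~Morozov and M.~Vejdemo-Johansson.
Persistent cohomology and circular coordinates.
\emph{Discrete \& Computational Geometry} 45 (2011), 737--759.

\bibitem{dfw}
T.~K. Dey, F.~Fan and Y.~Wang.
Computing topological persistence for simplicial maps.
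\emph{Symposium on Computational Geometry}, 2014. arXiv:1208.5018.

\bibitem{drs}
T.~K. Dey, F.~Russold and S.~N. Samaga.
Efficient algorithms for complexes of persistence modules with applications.
\emph{Symposium on Computational Geometry}, 2024. arXiv:2403.10958.

\bibitem{ks}
M.~Kerber and H.~Schreiber.
Barcodes of towers and a streaming algorithm for persistent homology.
\emph{Symposium on Computational Geometry}, 2017, 57:1--57:16. Full version: arXiv:1701.02208.

\bibitem{munkres}
J.~R. Munkres.
\emph{Elements of Algebraic Topology}. Addison-Wesley, 1984.

\bibitem{sheehy}
D.~R. Sheehy.
Linear-size approximations to the Vietoris--Rips filtration.
\emph{Discrete \& Computational Geometry} 49 (2013), 778--796.

\end{thebibliography}

\end{document}
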